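\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\LL{{\mathcal L}}
\newcommand\PP{{\mathcal P}^\ast}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\lcm{{\mathrm{lcm}}}
\newcommand\pro{\noindent{\bf Proof: }}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauss sums with a power in a quadratic field]{Gauss sums with a power in a quadratic field: structure, minimal exponent and evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

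\begin{abstract}
Momihara (2022) studied the Gauss sums over finite fields that have a power in a quadratic field but no rational power. He asked for the structure of $(\Z/m\Z)^\times/\langle p\rangle$, where $m$ is the order of the character and $p$ is the characteristic. He also asked for the least exponent that brings the sum into the quadratic field, and for the value of the sum.

We answer these questions for all $m$ and $p$. The groups that occur are exactly $C_2^n\times T$, where $n\ge1$ and $T$ is one of $1$, $C_4$, $C_8$, $C_{16}$, $C_4\times C_4$, $C_4\times C_8$. The $2040$th power of the sum always lies in the quadratic field, and no smaller exponent has this property. Each sum is given by a formula of index $2$ type, whose root of unity has bounded order and is fixed by a congruence. The least exponent is also bounded in every degree $e>2$, whereas it is unbounded for pure Gauss sums.
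\end{abstract}

\maketitle

\section{Introduction}
Let $m\ge3$, let $p$ be a prime not dividing $m$, and put $f=\ord_m(p)$ and $q=p^f$. Write $\zeta_n=\exp(2\pi i/n)$. The {\it Gauss sum} of a character $\eta$ of order $m$ of $\F_q^\ast$ is
\[
G=G_q(\eta)=\sum_{x\in\F_q^\ast}\eta(x)\zeta_p^{\Tr_{q/p}(x)}.
\]
Throughout, $r$ is the number of distinct prime factors of $m$, $C_n$ is the cyclic group of order $n$, and
\[
U_m=(\Z/m\Z)^\times,\qquad Q=U_m/\langle p\rangle,\qquad w=\lcm\bigl(2,\gcd(m,p-1)\bigr).
\]

Apart from results for small $m$, for which we refer to \cite{BEW}, most evaluations of $G$ start from a hypothesis on $Q$. The {\it semi-primitive case} $-1\in\langle p\rangle$ is classical. The {\it index $2$ case} $|Q|=2$ was treated by Langevin~\cite{La}, Mbodj~\cite{Mb} and others, and was completed by Yang and Xia~\cite{YX}. Aoki~\cite{A10} dealt with the case where $Q$ is an elementary abelian $2$-group.

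One may instead impose a hypothesis on the number $G$ itself. Define its {\it degree} to be
\[
e=\min_{n\ge1}\,[\Q(G^n):\Q],
\]
and let $N$ be the least $n$ attaining this minimum. The sums with $e=1$ are called {\it pure}; see \cite{Ev,A04}. Momihara~\cite{Mo} began the study of the case $e=2$, which contains every non-pure index $2$ Gauss sum. Adapting his notation, we write $(m,p)\in\PP$ if $e=2$.

Both classes are described by Dirichlet characters. We identify each character with the primitive one inducing it, so that $\chi(\ell)=0$ if the prime $\ell$ divides the conductor of $\chi$. Let $X$ be the character group of $Q$, and put
\[
\LL=\{\chi\in X\mid \chi(-1)=-1\text{ and }\chi(\ell)\ne1\text{ for all primes }\ell\,|\,m\}.
\]
\begin{theorem}{\em (\cite[Proposition~2.1]{A04}, \cite[Theorem~1.6]{Mo})}\label{thm:crit}
The sum $G$ is pure if and only if $\LL=\emptyset$. Moreover, $(m,p)\in\PP$ if and only if $\LL$ consists of a single quadratic character $\chi_0$.
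\end{theorem}
For $(m,p)\in\PP$, let $F$ be the imaginary quadratic field attached to $\chi_0$. Momihara observed that $|Q|$ is a power of $2$ for all members of $\PP$ with $m\le1000$, and proved this in some families. He asked for the structure of $Q$ in general \cite[Problem~6.2]{Mo}, and for the values of $N$ and $G$ \cite[Problem~6.4]{Mo}. Our first theorem solves the former problem.

\begin{theorem}\label{thm:group}
A group is isomorphic to $Q$ for some $(m,p)\in\PP$ if and only if it is isomorphic to $C_2^n\times T$, where $n\ge1$ and
\[
T\in\{1,\ C_4,\ C_8,\ C_{16},\ C_4\times C_4,\ C_4\times C_8\}.
\]
Furthermore, $2^{r-2}\le|Q|\le2^{r+1}$ for every $(m,p)\in\PP$.
\end{theorem}

Thus the index is unbounded on $\PP$. Nevertheless, the exponent $N$ is bounded by an absolute constant.

\begin{theorem}\label{thm:exp}
If $(m,p)\in\PP$, then $N$ divides one of $8$, $60$ and $102$. In particular,
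\[
G^{2040}\in F.
\]
No positive integer smaller than $2040$ has this property for all $(m,p)\in\PP$.
\end{theorem}

Proposition~\ref{prop:N} gives the exact value of $N$ for each pair.

To state the evaluation, let $h'$ be the number of ideal classes in each genus of $F$. The prime $p$ splits in $F$ as $\mathfrak p\overline{\mathfrak p}$. We label the factors so that $G^N$ has the smaller valuation at $\mathfrak p$.

\begin{theorem}\label{thm:eval}
Let $(m,p)\in\PP$. Then $w$ divides one of $16$, $24$, $60$ and $102$. The number
\[
\nu=2^rh'/|Q|\in\{h'/2,\ h',\ 2h',\ 4h'\}
\]
is an integer, and
\[
G=\zeta\,p^{(f-\nu)/2}\,\gamma,\qquad \zeta^{2w}=1,
\]
where $\gamma$ is as follows.
\begin{itemize}
\item[(1)] If $F\ne\Q(i),\Q(\sqrt{-3})$, then $\overline{\mathfrak p}^{\,2\nu}$ is principal and $\gamma$ is a square root of a generator.
\item[(2)] If $F=\Q(i)$ or $\Q(\sqrt{-3})$, then $\gamma=G_p(\lambda^{-1})^\nu$, where $\lambda$ is respectively the quartic or cubic residue symbol modulo $\mathfrak p$.
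\end{itemize}
Once $\gamma$ is chosen, $\zeta$ is determined by the congruence \eqref{eq:zeta}.
\end{theorem}
The prime field sums in (2) were evaluated by Matthews~\cite{Ma}. The boundedness in these theorems persists in higher degree.

\begin{theorem}\label{thm:general}
If $e\ge2$, then the subgroup $Q^2$ of squares has order at most $4e$. Moreover, $N$ is bounded in terms of $e$ alone, and $N\le e^{1+o(1)}$ as $e\to\infty$. For $e=1$, every odd prime divides $N$ for suitable $m$ and $p$.
\end{theorem}

We read Theorem~\ref{thm:crit} as saying that $r$ cosets cover all but one element of an abelian group. The counting argument that bounds the order of such a group is known from the theory of coset covers \cite{Sz,LS}; it is applied in Section~\ref{sec:nec}. The exact lists depend on the case where this bound is attained. In Section~\ref{sec:str} we describe that case by means of Haj\'os' theorem and combine the description with quadratic reciprocity. Section~\ref{sec:eval} treats $G$ and $N$. We do not enumerate the pairs in $\PP$ themselves; see Section~\ref{sec:end}.

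\section{Preliminaries}
Put $M=\Q(\zeta_m,\zeta_p)$, and let $\sigma_{t,b}\in\Gal(M/\Q)$ send $\zeta_m$ to $\zeta_m^t$ and $\zeta_p$ to $\zeta_p^b$. With $G_t=G_q(\eta^t)$ for $t\in U_m$, we have \cite{BEW}
\begin{equation}\label{eq:basic}
|G_t|^2=q,\quad G_{pt}=G_t,\quad G_tG_{-t}=\eta(-1)q,\quad \sigma_{t,b}(G)=\eta^{-t}(b)G_t .
\end{equation}
In particular $G_t^m\in\Q(\zeta_m)$. By the Davenport--Hasse formula \cite[Theorem~11.5.2]{BEW}, the lift of $\eta$ to $\F_{q^s}$ has Gauss sum $(-1)^{s-1}G^s$.

Let $K\subseteq\Q(\zeta_m)$ be the fixed field of $\langle p\rangle$. Then $\Gal(K/\Q)=Q$ and $G_t\in K(\zeta_p)$. The roots of unity in $K$ form a group $W$ of order $w$, and $W$ contains every root of unity of $K(\zeta_p)$ whose order is prime to $p$. For a prime $\ell\,|\,m$, let $D_\ell\le Q$ be its decomposition group. A character $\chi\in X$ is trivial on $D_\ell$ if and only if $\chi(\ell)=1$. We write $X^+$ for the group of even characters in $X$, and $\chi_\ell$ for the Legendre symbol modulo an odd prime $\ell$.

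Fix a valuation $v$ of $\overline\Q$ with $v(p)=1$, and let $P$ be the corresponding prime of $\Z[\zeta_m]$. We choose $v$ so that, after identifying $\F_q$ with $\Z[\zeta_m]/P$, the character $\eta^{-1}$ is the $m$th power residue symbol modulo $P$. We write $x\equiv_v y$ if $v(x-y)>0$ when $p$ is odd, and if $v(x-y)\ge2$ when $p=2$. Distinct $2w$th roots of unity are incongruent in this sense, because $w=2$ when $p=2$.

Let $[x]_m$ be the least positive residue of $x$ modulo $m$. Define
\[
\theta(t)=\sum_{j=0}^{f-1}\Bigl(\frac{[tp^j]_m}{m}-\frac12\Bigr),\qquad s_t=(p-1)\Bigl(\frac f2+\theta(t)\Bigr),
\]
and
\[
u_t=\prod_{j=0}^{f-1}\Bigl\lfloor\frac{p\,[tp^j]_m}{m}\Bigr\rfloor!\quad(p\text{ odd}),\qquad
u_t=\prod_{j=0}^{f-1}\Gamma_2\bigl(m\,[t2^j]_m\bigr)\quad(p=2).
\]
Here $\Gamma_2(n)$ is $(-1)^n$ times the product of the positive odd integers less than $n$.

\begin{theorem}\label{thm:stick}
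We have $v(G_t)=f/2+\theta(t)$ and $G_t/(\zeta_p-1)^{s_t}\equiv_v-u_t^{-1}$.
\end{theorem}
For odd $p$ this is Stickelberger's congruence \cite[Theorem~11.2.1]{BEW}. For $p=2$ it follows from the Gross--Koblitz formula $G_t=-(-2)^{s_t}\prod_j\Gamma_2([t2^j]_m/m)$ \cite{GK,Ro}. Indeed, $\Gamma_2(x)$ modulo $8$ depends only on $x$ modulo $8$, and every odd number is its own inverse modulo $8$.

The function $\theta$ is odd on $Q$. For odd $\chi\in X$, we have (see \cite[Lemma~3.3]{Mo})
\begin{equation}\label{eq:bern}
\sum_{t\in Q}\theta(t)\chi(t)=B_{1,\chi}\prod_{\ell\,|\,m}(1-\chi(\ell)),
\end{equation}
and the generalized Bernoulli number $B_{1,\chi}$ is nonzero. Hence the Fourier transform of $\theta$ has support exactly $\LL$.

\section{Necessary conditions in arbitrary degree}\label{sec:nec}
For any $m$ and $p$, let $F$ be the subfield of $K$ whose character group is generated by $\LL$, and put $\Gamma=\Gal(M/F)$. This agrees with the earlier notation for $(m,p)\in\PP$. The next proposition contains Theorem~\ref{thm:crit}, and its proof uses the same method.

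\begin{proposition}\label{prop:field}
The field $\Q(G^n)$ contains $F$ for every $n\ge1$, and $G^{\sigma-1}\in W$ for every $\sigma\in\Gamma$. Consequently $e=[F:\Q]$, the exponent $N$ is the order of the group generated by the $G^{\sigma-1}$ with $\sigma\in\Gamma$, and $N\,|\,w$.
\end{proposition}
\pro
By \eqref{eq:bern}, $\theta(st)=\theta(s)$ for all $s\in Q$ if and only if $\chi(t)=1$ for all $\chi\in\LL$, that is, if and only if $\sigma_{t,b}\in\Gamma$. By Theorem~\ref{thm:stick}, this holds precisely when $\sigma_{t,b}(G)/G$ is a unit. Hence every automorphism fixing a power of $G$ lies in $\Gamma$.

Let $\sigma\in\Gamma$. All conjugates of the unit $G^{\sigma-1}$ have absolute value $1$, so it is a root of unity in $K(\zeta_p)$. If $p=2$, it lies in $K$. If $p$ is odd, its order is prime to $p$, because its $m$th power lies in $\Q(\zeta_m)$. In both cases it belongs to $W$.
\qed
\medskip

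Put $\kappa=4$ if $m\equiv2\pmod4$, put $\kappa=1$ if $8\,|\,m$, and put $\kappa=2$ otherwise. There are $2^{r+1}/\kappa$ real characters modulo $m$. Therefore the group $X[2]$ of real characters in $X$ satisfies
\begin{equation}\label{eq:real}
|X[2]|\ge2^r/\kappa,
\end{equation}
with equality if and only if some real character modulo $m$ takes the value $-1$ at $p$.

\begin{proposition}\label{prop:bound}
If $e\ge2$, then $|Q|\le2^re$ and $|Q^2|=|X^2|\le\kappa e$.
\end{proposition}
\pro
Take $\chi_1\in\LL$, and choose $g_\ell\in D_\ell$ with $\chi_1(g_\ell)\ne1$ for each $\ell\,|\,m$. Let $\iota\in Q$ be the class of $-1$, and put
\[
z=(1-\iota)\prod_{\ell\,|\,m}(1-g_\ell)\in\Z[Q].
\]
Then $\chi_1(z)\ne0$, and $\chi(z)=0$ for all $\chi\notin\LL$. Fourier inversion at a nonzero coefficient of $z$ gives $1\le2^{r+1}|\LL|/|Q|$. The members of $\LL$ are odd, so $2|\LL|\le e$. This proves the first inequality. The second follows from \eqref{eq:real} and $|X|=|X^2|\,|X[2]|$.
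\qed
\medskip

Since $\Q(\zeta_w)\subseteq K$, the group $U_w$ is a quotient of $Q$. If $w$ has $k$ distinct prime factors and $e\ge2$, we obtain
\[
\phi(w)/2^{k+1}\le|U_w^2|\le|Q^2|\le4e .
\]
The left-hand side is $w^{1-o(1)}$, and $N\,|\,w$. This proves Theorem~\ref{thm:general} for $e\ge2$. The case $e=1$ is treated in Subsection~\ref{sub:opt}.

\section{Structure of $Q$ for $(m,p)\in\PP$}\label{sec:str}
Let $(m,p)\in\PP$, so that $\LL=\{\chi_0\}$. If $\psi\in X$ has odd order, then $\chi_0$ is a power of $\chi_0\psi$. Hence $\chi_0\psi$ is nontrivial on every $D_\ell$ and lies in $\LL$, which forces $\psi=1$. Thus $X=\langle\chi_0\rangle\times X^+$ is a $2$-group. By \eqref{eq:real} and Proposition~\ref{prop:bound},
\begin{equation}\label{eq:size}
2^{r-2}\le|X|\le2^{r+1},\qquad |X^2|\le2\kappa\le8 .
\end{equation}
It follows that $Q\cong C_2^n\times T$ with $n\ge1$, where $T$ is either $C_4^3$ or one of the groups in Theorem~\ref{thm:group}.

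\subsection{The case $|Q|=2^{r+1}$}
We use the following case of Haj\'os' theorem \cite{Ha}. If every element of a nontrivial finite abelian group is uniquely of the form $h_1^{\epsilon_1}\cdots h_k^{\epsilon_k}$ with $\epsilon_i\in\{0,1\}$, then some $h_i$ has order $2$.

\begin{lemma}\label{lem:cover}
Let $A$ be a finite abelian group. Suppose that $A\setminus\{1\}$ is the union of cosets $a_1H_1,\dots,a_kH_k$ with $a_i^2\in H_i$. Then $|A|\le2^k$. If $|A|=2^k>1$, then some $H_i$ has index $2$.
\end{lemma}
\pro
Let $E$ be the character group of $A$, and choose $h_i\in E$ equal to $-1$ on $a_iH_i$. Evaluating at each element of $A$, we find that
\[
\prod_{i=1}^k(1+h_i)=\frac{2^k}{|A|}\sum_{h\in E}h
\]
in $\Z[E]$. Hence $|A|$ divides $2^k$.

Suppose that $|A|=2^k>1$. We apply Haj\'os' theorem, pass to the quotient by the element of order $2$, and repeat. After renumbering, $B_j=\langle h_1,\dots,h_j\rangle$ has order $2^j$ for each $j$.

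Assume that no $H_i$ has index $2$. Then $H_i\cup a_iH_i$ is a proper subgroup of $A$, so some $d_i\in E\setminus\{1\}$ is trivial on it. Let $\pi(i)$ be the least $j$ with $d_i\in B_j$. The map $\pi$ sends $\{1,\dots,k\}$ to itself, so it permutes some nonempty subset $I$.

We construct a character $\psi$ of $E$ along the chain $B_0<B_1<\dots<B_k$. A character of $B_{j-1}$ has two extensions to $B_j$, and they are negatives of each other on $B_j\setminus B_{j-1}$. If $j\notin I$, we choose one with $\psi(h_j)\ne-1$. If $j\in I$, then $j=\pi(i)$ for a unique $i\in I$, and we choose one with $\psi(d_i)\ne1$. Regarded as an element of $A$, the resulting $\psi$ is different from $1$ and lies in none of the cosets. This is a contradiction.
\qed

\begin{proposition}\label{prop:chain}
Let $|Q|=2^{r+1}$, and let $\chi_0\in\LL$ be quadratic. Then $(m,p)\in\PP$ if and only if the prime factors of $m$ have an ordering $\ell_1,\dots,\ell_r$ with the following property. For $1\le k\le r$, the group
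\[
A_{k-1}=\{\psi\in X^+\mid\psi(\ell_1)=\dots=\psi(\ell_{k-1})=1\}
\]
has image $\{1,\chi_0|_{D_{\ell_k}}\}$ under restriction to $D_{\ell_k}$. In this case $|A_k|=2^{r-k}$ for $0\le k\le r$.
\end{proposition}
\pro
Let $S_\ell$ be the set of $\psi\in X^+$ that agree with $\chi_0$ on $D_\ell$. It is empty or a coset of the kind allowed in Lemma~\ref{lem:cover}, and it does not contain $1$. The equality $\LL=\{\chi_0\}$ means that the sets $S_\ell$ cover $X^+\setminus\{1\}$.

Suppose that they do, and that $\ell_1,\dots,\ell_{k-1}$ have been chosen. Then $|A_{k-1}|=2^{r-k+1}$, and the remaining $r-k+1$ sets cover $A_{k-1}\setminus\{1\}$. By Lemma~\ref{lem:cover}, each of them meets $A_{k-1}$, and one of them contains half of $A_{k-1}$. We take the corresponding prime as $\ell_k$.

Conversely, for an ordering as stated we have $A_r=1$ and $A_{k-1}\setminus A_k\subseteq S_{\ell_k}$.
\qed

\begin{lemma}\label{lem:eight}
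Let $(m,p)\in\PP$ with $m$ even and $|X^2|=2\kappa$. If $8\,|\,m$, assume also that $p\equiv1\pmod 8$. Then one of the following holds.
\begin{itemize}
\item[(1)] $X$ contains a character of order $8$.
\item[(2)] $8\,|\,m$, and every odd prime factor of $m$ is congruent to $\pm1$ modulo $8$.
\end{itemize}
\end{lemma}
\pro
By \eqref{eq:real} and \eqref{eq:size}, $|Q|=2^{r+1}$ and some real character modulo $m$ takes the value $-1$ at $p$. Order the primes as in Proposition~\ref{prop:chain}, and let $m_i$ be the largest divisor of $m$ prime to $\ell_1\cdots\ell_i$. Let $k\ge1$ be least such that $A_k^2=1$.

For $i\ge k$, the group $A_i$ consists of $2^{r-i}$ even real characters modulo $m_i$. There are at most $2^{r-i}$ such characters, and this number is attained only if $8\,|\,m_i$ or all prime factors of $m_i$ are congruent to $1$ modulo $4$. Hence one of these conditions holds, and $A_i$ contains all even real characters modulo $m_i$.

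Let $\ell_j=2$. If $i\ge\max(j,k)$ and $\ell\,|\,m_i$, then $\ell\equiv1\pmod4$ and $\chi_\ell\in A_i$. Thus $\chi_\ell(2)=1$, and so $\ell\equiv1\pmod8$.

Suppose that $j>k$. Then $8\,|\,m_{j-1}$, and $A_{j-1}$ contains the character of $\Q(\sqrt2)$. Hence $\ell_1,\dots,\ell_{j-1}\equiv\pm1\pmod8$, and (2) holds.

Suppose that $j\le k$. Take $\psi\in A_{k-1}$ of order $4$, and write $\psi=\psi'\psi''$, where $\psi'$ is defined modulo a power of $\ell_k$ and $\psi''$ modulo $m_k$. The character $\psi$ is real on $D_{\ell_k}$, so $\psi'$ is real and $\psi''$ has order $4$. All prime factors of $m_k$ are congruent to $1$ modulo $8$, so $\psi''$ is the square of a character. In particular $\psi''$ is even, and hence so is $\psi'$. If $\ell_k$ is odd, then $\psi'$ is also a square. If $\ell_k=2$, then $\psi'(p)=1$ by hypothesis, so $\psi''\in X$.

In either case, $X$ contains a character $\omega^2$ of order $4$, where $\omega$ is a character modulo $m$. Since $\omega(p)=\pm1$, we can multiply $\omega$ by a real character to obtain $\omega(p)=1$. This gives (1).
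\qed
\medskip

If $T=C_4^3$, then $|X^2|=8$, and \eqref{eq:size} forces $m\equiv2\pmod4$. Neither alternative of Lemma~\ref{lem:eight} can then hold. This proves the necessity part of Theorem~\ref{thm:group}.

\begin{corollary}\label{cor:w}
If $(m,p)\in\PP$, then $w$ divides one of $16$, $24$, $60$ and $102$. If $w=16$ then $Q^4=1$, and if $w=24$ then $Q^2=1$.
\end{corollary}
\pro
The quotient $U_w$ of $Q$ is a $2$-group, so $w$ is a power of $2$ times a product of distinct Fermat primes. Also $|U_w^2|\le|Q^2|\le2\kappa$. If $w\equiv2\pmod4$, this gives $w\,|\,30$ or $w\,|\,102$. If $w\equiv4\pmod8$, then $\kappa\le2$ and $w\,|\,60$.

Let $8\,|\,w$, so that $\kappa=1$ and $p\equiv1\pmod8$. If $Q^2=1$, then $w\,|\,24$. Otherwise $|Q^2|=2$, and alternative (2) of Lemma~\ref{lem:eight} holds. Then $w$ is prime to $15$, and hence $w\,|\,16$.
\qed

\subsection{Realization of the groups}\label{sub:real}
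Fix $n\ge1$ and a row of the following table.
\[
\begin{array}{c|c|c|c|l}
T&c&m_0&a\bmod8&\beta\bmod c\\\hline
1&1&ac&3&\text{no condition}\\
C_4&5&ac&3&-1\\
C_8&41&ac&3&2\\
C_{16}&17&2ac&3&4\\
C_4\times C_4&5\cdot29&ac&3&-1\bmod5,\quad16\bmod29\\
C_4\times C_8&37\cdot41&2ac&7&-1\bmod37,\quad16\bmod41
\end{array}
\]
The Sylow $2$-subgroup of $U_c$ is isomorphic to $T$. We choose successively distinct primes $a,b_1,\dots,b_n$, all greater than $3$ and congruent to $3$ modulo $4$, such that
\begin{itemize}
\item[(i)] $a\equiv1\pmod c$, and $a\bmod8$ is as in the table;
\item[(ii)] $b_i\equiv-1\pmod{ac}$ for $i<n$, while $b_n\equiv-1\pmod a$ and $b_n\equiv\beta\pmod c$;
\item[(iii)] $\chi_{b_{i+1}}(b_i)=1$, and $\chi_{b_j}(b_i)=-1$ for $j>i+1$;
\item[(iv)] the odd parts of $\ell-1$, for the primes $\ell\,|\,acb_1\cdots b_n$, are pairwise coprime.
\end{itemize}
Such primes exist by Dirichlet's theorem. Indeed, by quadratic reciprocity, (iii) prescribes the quadratic character of each $b_j$ modulo the earlier $b_i$. Condition (iv) holds among the prime factors of $c$, and it only excludes the residue $1$ modulo finitely many odd primes at each step. This is compatible with (i) because $\gcd(c,\phi(c))=1$. It is compatible with (ii) because no prescribed residue is $1$, and with (iii) because $b_i>3$.

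Put $m=m_0b_1\cdots b_n$. Take a prime $p\nmid m$ that is a primitive root modulo $b_1$ and whose order modulo every other odd prime $\ell\,|\,m$ is the odd part of $\ell-1$. By (iv), $X$ is the group of characters of $2$-power order modulo $m/b_1$. Hence $Q\cong C_2^n\times T$.

We now determine $\LL$. Let $\chi\in X$ be odd with conductor prime to $b_1\cdots b_i$, where $i<n$. By (ii) and (iii), $\chi(b_i)=1$ if $b_{i+1}$ divides the conductor, and $\chi(b_i)=-1$ otherwise. By induction, every member of $\LL$ has conductor dividing $ac$. By (i), $a$ divides this conductor. Thus $\chi=\chi_a\psi$, where $\psi$ is an even character of $2$-power order modulo $c$.

We have $\chi_a(b_n)=-1$, and $\chi_a(\ell)=1$ for $\ell\,|\,c$ by reciprocity. Therefore $\chi_a\psi\in\LL$ if and only if
\[
\psi(\ell)\ne1\ \text{ for all }\ell\,|\,c,\qquad\psi(\beta)\ne-1,\qquad\psi(2)\ne\chi_a(2)\ \text{ if }2\,|\,m_0 .
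\]
The Jacobi symbol modulo $c$ satisfies these conditions in every row. We check that no other $\psi$ does.

This is clear for $c=1$. For $c>1$ the trivial character fails, which settles $c=5$. For $c=41$, the characters of order $4$ have $\psi(\beta)=-1$, since $2$ has order $20$ modulo $41$. For $c=17$, those of order $8$ have $\psi(\beta)=-1$, and those of order $4$ have $\psi(2)=-1=\chi_a(2)$.

In the last two rows, write $\psi=\psi_1\psi_2$, with $\psi_1$ defined modulo the smaller prime and $\psi_2$ modulo the larger. The residue $16$ has odd order modulo $29$ and modulo $41$, so $\psi(\beta)=\psi_1(-1)$. Hence $\psi_1$ and $\psi_2$ must both be even. For $c=5\cdot29$ they are then real, and neither can be trivial because $\chi_5(29)=\chi_{29}(5)=1$.

For $c=37\cdot41$, the condition $\psi(2)\ne1$ leaves $\chi_{37}\chi_{41}$, $\chi_{37}$, and the quartic characters modulo $41$. The second fails because $41$ is a square modulo $37$. The quartic characters fail because $37\equiv-4$ is a fourth power modulo $41$.

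Hence $(m,p)\in\PP$ and $F=\Q(\sqrt{-ac})$. This completes the proof of Theorem~\ref{thm:group}.
\qed

\section{Evaluation and the minimal exponent}\label{sec:eval}
\subsection{Proof of Theorem~\ref{thm:eval}}
The assertion about $w$ is Corollary~\ref{cor:w}, and the possible values of $\nu$ follow from \eqref{eq:size}.

Let $h$ be the class number of $F$, let $w_F$ be the number of its roots of unity, and let $r_0$ be the number of primes ramified in $F$. Then $B_{1,\chi_0}=-2h/w_F$, and $h=2^{r_0-1}h'$ by genus theory. The other $r-r_0$ prime factors of $m$ satisfy $\chi_0(\ell)=-1$. Fourier inversion in \eqref{eq:bern} therefore gives
\begin{equation}\label{eq:theta}
\theta(t)=-\frac{\nu}{w_F}\chi_0(t).
\end{equation}
In particular, $\mathfrak p$ is the prime of $F$ below $P$.

The next step is the argument behind Schinzel's theorem on abelian binomials \cite{Sc}. For $\tau\in\Gamma$, put $z_\tau=G^{\tau-1}\in W$, and let $\tau$ act on $W$ as the $n_\tau$th power. Since $\Gamma$ is abelian,
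\[
z_\sigma^{\,n_\tau-1}=G^{(\sigma-1)(\tau-1)}=z_\tau^{\,\sigma-1}\qquad(\sigma,\tau\in\Gamma).
\]
The greatest common divisor of $w$ and all the $n_\tau-1$ is $|W\cap F|=w_F$. Write $w_F\equiv\sum_\tau k_\tau(n_\tau-1)\pmod w$, and put $\varepsilon=\prod_\tau z_\tau^{k_\tau}\in W$. Then $z_\sigma^{w_F}=\varepsilon^{\sigma-1}$ for all $\sigma\in\Gamma$, so $\alpha=G^{w_F}/\varepsilon$ lies in $F$. By Theorem~\ref{thm:stick} and \eqref{eq:theta},
\[
(\alpha)=\mathfrak p^{\,w_Ff/2-\nu}\;\overline{\mathfrak p}^{\,w_Ff/2+\nu}.
\]
Hence $\nu$ is an integer.

If $w_F=2$, then $\pm\alpha/p^{f-\nu}$ are the generators of $\overline{\mathfrak p}^{\,2\nu}$. This proves (1), with $\zeta^2=\pm\varepsilon\in W$.

If $w_F=4$ or $6$, put $g=G_p(\lambda^{-1})\in F(\zeta_p)$. Then $g^{w_F}\in F$ and $v(g)=1/2-1/w_F$. Hence $(p^{(f-\nu)/2}g^\nu)^{w_F}$ generates $(\alpha)$, and $\zeta=G/(p^{(f-\nu)/2}g^\nu)$ satisfies $\zeta^{w_F}\in W$. As $p$ splits in $F$, the order of $\zeta$ is prime to $p$. Since $\zeta^2\in K(\zeta_p)$, we get $\zeta^2\in W$. This proves (2).

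Finally, by Theorem~\ref{thm:stick}, $\zeta$ is the unique $2w$th root of unity such that
\begin{equation}\label{eq:zeta}
\zeta\equiv_v-\frac{(\zeta_p-1)^{s_1}}{u_1\,p^{(f-\nu)/2}\,\gamma}.
\end{equation}
\qed

\begin{remark}
We apply the theorem to two entries of the tables in \cite{Mo}. For $m=231$ and $p\equiv4\pmod m$, we have $f=15$, $|Q|=8$, $F=\Q(\sqrt{-231})$ and $\nu=h'=3$. Thus $G=\zeta p^6\gamma$ with $(\gamma^2)=\overline{\mathfrak p}^{\,6}$. For $m=660$ and $p\equiv61\pmod m$, we have $f=10$, $|Q|=16$, $F=\Q(\sqrt{-3})$ and $\nu=1$. Thus $G$ is $\zeta p^{9/2}$ times a cubic Gauss sum over $\F_p$.
\end{remark}

\subsection{The value of $N$}
\begin{proposition}\label{prop:N}
Let $(m,p)\in\PP$. If $p$ is odd, then $N$ is the order of the subgroup of $\F_p^\ast$ generated by
\[
b^{(q-1)/m}\quad(b\in\F_p^\ast)\qquad\text{and}\qquad u_t/u_1\quad(t\in U_m,\ \chi_0(t)=1).
\]
If $p=2$, then $N$ is the order of the subgroup of $U_4$ generated by the same ratios $u_t/u_1$. In both cases $N$ divides one of $8$, $60$ and $102$.
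\end{proposition}
\pro
By Proposition~\ref{prop:field} and \eqref{eq:basic}, $N$ is the order of the subgroup of $W$ generated by the $\eta(b)$ and by the $G_t/G_1$ with $\chi_0(t)=1$. For such $t$ we have $s_t=s_1$, so $G_t/G_1\equiv_vu_1/u_t$. Distinct elements of $W$ are incongruent, and the formulas follow.

Since $N\,|\,w$, by Corollary~\ref{cor:w} it remains to prove that $N\,|\,w/2$ when $w=16$ or $24$. Write $G=\zeta p^{(f-\nu)/2}\gamma$ as in Theorem~\ref{thm:eval}. In case (1), $(\gamma\pm\overline\gamma)^2=\gamma^2+\overline\gamma^2\pm2p^\nu$ is rational. In case (2), $\gamma\in K(\zeta_p)$. Hence $\zeta$ lies in the compositum of $K(\zeta_p)$ and finitely many quadratic fields.

By Corollary~\ref{cor:w}, the inertia group at $2$ of this compositum has exponent at most $4$ if $w=16$, and at most $2$ if $w=24$. So the compositum does not contain $\zeta_{32}$ in the first case, or $\zeta_{16}$ in the second. Therefore $\zeta^w=1$. Since $w_F\,|\,w/2$, we conclude that $G^{w/2}\in F$.
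\qed

\subsection{Optimality of $2040$}\label{sub:opt}
We must show that each of $3$, $5$, $17$ and $8$ divides $N$ for some member of $\PP$. For $m=3$ and $p\equiv1\pmod3$, Proposition~\ref{prop:N} gives $N=3$. For the others we reduce $G$ modulo a ramified prime, as is customary in the determination of signs in the index $2$ case.

Let $a$ be an odd prime dividing $m$ exactly once, and put $m'=m/a$ and $f'=\ord_{m'}(p)$. The component of $\eta$ of order $m'$ is the lift of a character $\lambda$ of $\F_{p^{f'}}^\ast$. Let $g$ be the Gauss sum of $\lambda$, and let $\varphi_a=\sigma_{a,a}$ be the Frobenius automorphism at $a$ of $\Q(\zeta_{m'},\zeta_p)$. Then $g$ is invertible modulo $a$, and
\begin{equation}\label{eq:red}
G\equiv\pm g^{f/f'},\qquad g^{a-1}\equiv g^{\varphi_a-1}\pmod{1-\zeta_a}.
\end{equation}
If $a\in\langle p\rangle$ modulo $m'$, then $g^{\varphi_a-1}=\lambda(a)^{-a}$ by \eqref{eq:basic}.

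\begin{lemma}\label{lem:low}
Suppose that $F=\Q$, or that $F$ is imaginary quadratic and ramified at $a$. If $G^2\equiv\xi\pmod{1-\zeta_a}$ for a root of unity $\xi$ of order prime to $a$, then the order of $\xi$ divides $\lcm(2,N)$.
\end{lemma}
\pro
Put $k=\lcm(2,N)$. The difference $G^k-\overline G^k$ is either zero or an integral multiple of the square root of the discriminant of the quadratic field $F$. Hence it is divisible by $1-\zeta_a$. This gives $\xi^{k/2}\equiv\xi^{-k/2}$, and so $\xi^k=1$.
\qed
\medskip

\noindent{\bf The primes $5$ and $17$.}
Use the construction of Subsection~\ref{sub:real} with $n=1$ and $c\in\{5,17\}$. Then $p\equiv1\pmod c$, $f'=b_1-1$, $f/f'=(a-1)/2$, and $a\in\langle p\rangle$ modulo $m'$. By \eqref{eq:red}, $G^2\equiv\lambda(a)^{-a}$.

Since $c\nmid f'$, the restriction of $\lambda$ to $\F_p^\ast$ has order divisible by $c$. The field $\Q(a^{1/c})$ is not contained in $\Q(\zeta_m)$. By Chebotarev's theorem, we can therefore choose $p$ in its class modulo $m$ so that $a$ is not a $c$th power modulo $p$. Then $c$ divides the order of $\lambda(a)$, and $c\,|\,N$ by Lemma~\ref{lem:low}.
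\medskip

\noindent{\bf The factor $8$.}
Put $a=191$. Take a prime $c\equiv1\pmod{16}$ that is a nonsquare modulo $7$ and modulo $a$, with $\gcd(c-1,3\cdot95)=1$. Put $m=112ac$. Let $p\equiv1\pmod{16}$ have orders $3$, $95$ and $c-1$ modulo $7$, $a$ and $c$, respectively.

The group $X$ consists of the characters $\rho\chi_a^x\chi_7^y$, where $\rho$ is defined modulo $16$ and $x,y\in\{0,1\}$. For a member of $\LL$, the condition at $c$ gives $x+y=1$, so $\rho$ is even. Since $a\equiv-1\pmod{16}$ and $\chi_7(a)=1$, the condition at $a$ gives $x=1$. Since $\chi_a(7)=-1$ and $\chi_a(2)=1$, the conditions at $7$ and $2$ exclude precisely the $\rho$ of orders $4$ and $1$. Hence $(m,p)\in\PP$ and $F=\Q(\sqrt{-2a})$.

Applying \eqref{eq:red} at $a$ and then at $c$, we obtain Gauss sums $g_2$ and $g_1$ of characters of orders $112c$ and $112$ such that
\[
G^2\equiv\xi:=g_2^{\varphi_a-1}\pmod{1-\zeta_a},\qquad g_2\equiv\pm g_1^{\varphi_c-1}\pmod{1-\zeta_c}.
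\]
For the modulus $112c$, every member of $\LL$ has the form $\rho\chi_7$ with $\rho$ even, and so takes the value $1$ at $a$. By Proposition~\ref{prop:field}, $\xi^{16}=1$.

Write $g_1=G_{p^3}(\lambda)$. The restriction $\lambda_0$ of $\lambda$ to $\F_p^\ast$ has order $16$. Modulo $112$, we have $ac\in-\langle p\rangle$ and $c\in-a\langle p\rangle$. Hence \eqref{eq:basic} gives
\[
g_1^{(\varphi_a-1)(\varphi_c-1)}
=\frac{\lambda_0(ac)}{\lambda_0(a)\lambda_0(c)^{-1}}\cdot
\frac{G_{p^3}(\lambda^{ac})\,G_{p^3}(\lambda)}{G_{p^3}(\lambda^a)\,G_{p^3}(\lambda^c)}=\lambda_0(c)^2 .
\]
This is congruent to $\xi$ modulo $1-\zeta_c$, so $\xi=\lambda_0(c)^2$. By quadratic reciprocity, $c$ is a nonsquare modulo $p$. Thus $\xi$ has order $8$, and $8\,|\,N$ by Lemma~\ref{lem:low}. Together with Proposition~\ref{prop:N}, this proves Theorem~\ref{thm:exp}.
\qed
\medskip

\noindent{\bf Pure Gauss sums.}
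Let $t$ be any odd prime, let $a\equiv1\pmod t$ be prime, and put $m=at$. By Chebotarev's theorem, there is a prime $p\equiv1\pmod t$ such that $p$ is a primitive root modulo $a$ and $a$ is not a $t$th power modulo $p$. Every character in $X$ is defined modulo $t$ and takes the value $1$ at $a$, so $G$ is pure. By \eqref{eq:red}, $G^2\equiv\lambda(a)^{-2}$, which has order $t$. Lemma~\ref{lem:low} gives $t\,|\,N$. This completes the proof of Theorem~\ref{thm:general}.
\qed

\section{Concluding remarks}\label{sec:end}
We have determined the groups $Q$ that occur for $\PP$, the exponent $N$, and the value of $G$. Proposition~\ref{prop:chain} also describes the pairs with $|Q|=2^{r+1}$. The other pairs need not admit such an ordering of the primes, as the following family shows.

Let $r=2k+1\ge3$. Take primes $\ell_i\equiv3\pmod4$, indexed by $\Z/r\Z$, such that the numbers $(\ell_i-1)/2$ are pairwise coprime and $\chi_{\ell_j}(\ell_i)=-1$ exactly when $j-i\in\{1,\dots,k\}$. Let $m=\prod_i\ell_i$, and let $p$ generate $U_m^2$. For $\prod_i\chi_{\ell_i}^{x_i}\in\LL$, put $y_i=x_{i+1}+\dots+x_{i+k}\in\F_2$, so that $x_i+y_i+y_{i+k}=1$. If $y_i=0$, then $x_i=1$ by the condition at $\ell_i$, and hence $y_{i+k}=0$. Thus all $y_i$ are equal and all $x_i$ are $1$. Therefore $(m,p)\in\PP$ and $F=\Q(\sqrt{-m})$.

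\begin{problem}
Describe the patterns of residue symbols among the prime factors of $m$ that occur for $(m,p)\in\PP$ with $|Q|\le2^r$.
\end{problem}

By Theorem~\ref{thm:general}, for each $e\ge2$ the exponents $N$ of all Gauss sums of degree $e$ have a finite least common multiple $N(e)$. Theorem~\ref{thm:exp} says that $N(2)=2040$.

\begin{problem}
Determine $N(4)$. Also, decide which divisors of $60$ and $102$ occur as $N$ in degree $2$.
\end{problem}

\end{document}
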